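\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\G{\Gamma}
\def\Si{\Sigma}
\def\I{\mathcal I}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Mapping class groups and CAT$(0)$ manifolds]
{Mapping class groups and CAT$(0)$ manifolds\\ smaller than Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Si_g$ be a closed orientable surface of genus $g\ge 3$. Bridson showed that a semisimple action of $\Mod(\Si_g)$ on a complete CAT$(0)$ space of dimension less than $g$ has a fixed point, and asked whether $g$ can be replaced by $6g-6$, the dimension of Teichm\"uller space. We prove that it can if the space is a topological manifold, and that the action then factors through a finite group. The same finiteness holds for actions by homeomorphisms on contractible manifolds of dimension less than $6g-6$ in which a non-separating Dehn twist has finite order. Both results rest on a dichotomy satisfied by every quotient of $\Mod(\Si_g)$.
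\end{abstract}

\maketitle

\section{Introduction}

How small can a non-positively curved space be, if a mapping class group is to act on it without a fixed point? We study this question for $\Mod(\Si_g)$, the group of isotopy classes of orientation-preserving homeomorphisms of a closed orientable surface of genus $g$.

An isometry of a CAT$(0)$ space is \emph{semisimple} if its displacement function attains its infimum, and \emph{elliptic} if it has a fixed point. The basic example of a semisimple action of $\Mod(\Si_g)$ without a global fixed point is the action on the Weil--Petersson completion of Teichm\"uller space, a space of dimension $6g-6$. Bridson \cite{B1} proved that for $g\ge3$ the Dehn twists are elliptic in every semisimple action on a complete CAT$(0)$ space. He also proved that such an action has a global fixed point if the dimension is less than $g$ \cite{B1,B2}, and he asked whether there is any semisimple action without a fixed point in dimension less than $6g-6$. We answer this question for manifolds.

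By a CAT$(0)$ \emph{manifold} we mean a complete CAT$(0)$ space that is a topological manifold without boundary. All Hadamard manifolds are included, but the metric need not be Riemannian, or polyhedral.

\begin{thmA}\label{t:A}
Let $g\ge3$. Every action of $\Mod(\Si_g)$ by semisimple isometries on a {\rm CAT}$(0)$ manifold of dimension less than $6g-6$ factors through a finite group. In particular it has a global fixed point.
\end{thmA}

The action is not assumed to be faithful or to have discrete image, and semisimplicity is used only to ensure that non-separating Dehn twists are elliptic. Finite images do occur: $\Mod(\Si_3)$ acts on $\R^7$ through $\Sp(6,\Z/2)$, the rotation subgroup of the Weyl group of $E_7$.

The bound in \cite{B1,B2} comes from Helly's theorem. Ours comes from the $3g-3$ commuting twists in a pants decomposition, each of which will account for two dimensions. The difficulty is that these twists may satisfy unknown relations in the image of the action. The following theorem controls such relations in an arbitrary quotient. We write $T_c$ for the Dehn twist in a curve $c$.

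\begin{thmA}\label{t:B}
For each $g\ge3$ there is a pants decomposition $P$ of $\Si_g$, consisting of non-separating curves, such that every homomorphism $\rho$ from $\Mod(\Si_g)$ to a group has at least one of the following properties.
\begin{enumerate}
\item There are non-separating curves $e_1,\dots,e_N$ such that the image of $\rho$ is the product of cyclic groups $\<\rho(T_{e_1})\>\cdots\<\rho(T_{e_N})\>$.
\item The abelian group $\<\rho(T_c)\mid c\in P\>$ maps onto $(\Z/n)^{3g-3}$ for some $n\ge3$.
\end{enumerate}
\end{thmA}

The inequality $n\ge 3$ matters here, because $(\Z/2)^{3g-3}$ acts faithfully in half the dimension that we are aiming for. The main step in the proof, carried out in Section \ref{s:generic}, is to show that the stabilizer of a non-separating curve and one further Dehn twist generate a group that contains the commutator subgroup of the Torelli group.

When the twists act with finite order, no metric is needed.

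\begin{thmA}\label{t:C}
Let $g\ge 3$. Suppose that $\Mod(\Si_g)$ acts by homeomorphisms on a contractible manifold of dimension less than $6g-6$, or on a sphere of dimension less than $6g-7$. If a non-separating Dehn twist acts with finite order, then the action factors through a finite group.
\end{thmA}

The action on $H_1(\Si_g;\R)\cong\R^{2g}$ shows that some hypothesis on the twists is necessary. The quotient of $\Mod(\Si_g)$ by the $k$th powers of the Dehn twists is infinite for all large $k$ \cite{Funar}, so Theorem \ref{t:C} implies that it cannot act properly on a contractible manifold of dimension less than $6g-6$, and nor can any of its infinite quotients. For $\Mod(\Si_g)$ itself the corresponding statement is due to Despotovic \cite{Desp}, whose proof uses van Kampen's obstruction.

The strategy of combining Smith theory with an analysis of quotients is that of Bridson and Vogtmann \cite{BV}. It was applied to $\Sp(2g,\Z)$ by Zimmermann \cite{Zim} and by Bridson, Grunewald and Vogtmann \cite{BGV}. Those papers exploit finite subgroups of the group that acts. The finite subgroups of $\Mod(\Si_g)$ have order at most $84(g-1)$, far too small for our purposes, and the torsion that we use appears only in the closure of the image. For congruence quotients and certain quantum quotients, abelian subgroups generated by disjoint twists were studied by Brosnan and Fakhruddin \cite{BF}.

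We do not settle Bridson's question for arbitrary CAT$(0)$ spaces when $g\ge3$. Nor do we address whether the dimension $6g-6$ is attained by a manifold; the Weil--Petersson completion is not one. In genus $2$ a known linear representation provides an action below the dimension of Teichm\"uller space, as we point out in Section \ref{s:two}.

\section{Generic pairs and the Torelli group}\label{s:generic}

Until Section \ref{s:two} we fix $g\ge3$ and write $\Si=\Si_g$ and $\G=\Mod(\Si)$. Curves are simple, closed and essential, and are usually identified with their isotopy classes. Standard facts about mapping class groups can be found in \cite{FM}. The \emph{Torelli group} $\I$ is the kernel of the action of $\G$ on $H_1(\Si;\Z)$. A \emph{bounding pair} is a pair of disjoint, non-isotopic, non-separating curves whose union separates $\Si$.

\begin{definition}
An ordered pair of curves $(c,d)$ is \emph{generic} if $c$ and $d$ cross in exactly two points, with opposite signs, and $\Si\smallsetminus(c\cup d)$ is connected.
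\end{definition}

Both curves of a generic pair are non-separating. A regular neighbourhood $L$ of $c\cup d$ is a sphere with four holes, which we may picture as a neighbourhood of two great circles. Its complement is a connected surface of genus $g-3$ with four boundary components, so any orientation-preserving homeomorphism between two such neighbourhoods extends over $\Si$. Hence \emph{$\G$ acts transitively on generic pairs}. Moreover, the half-turn of $L$ about the axis through $c\cap d$ extends to a mapping class that preserves $c$ and $d$ and reverses the orientation of $c$.

For a non-separating curve $c$, let $S_c<\G$ be the subgroup that preserves $c$ together with its orientation. It is the image of the mapping class group of the surface obtained by cutting $\Si$ along $c$. By the previous paragraph, $S_c$ acts transitively on the curves $d$ for which $(c,d)$ is generic. Therefore the group
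$$
H_c:=\<S_c,\,T_d\>
$$
does not depend on the choice of such a $d$. It fixes the homology class of $c$, and $fH_cf^{-1}=H_{f(c)}$ for all $f\in\G$.

\begin{lemma}\label{l:bp}
If $c$ and $c'$ form a bounding pair, then $H_c=H_{c'}$.
\end{lemma}

\begin{proof}
Let $W$ be the surface obtained by cutting $\Si$ along $c$. The curve $c'$ divides $W$ into two pieces $W_1$ and $W_2$, each of positive genus and each containing one component of $\partial W$. Call a curve $d\subset W$ a \emph{bridge} if it crosses $c'$ twice and the arc $d\cap W_i$ does not separate $W_i$, for $i=1,2$. Bridges exist because both pieces have positive genus. If $d$ is a bridge, then $\Si\smallsetminus(c'\cup d)$ consists of two connected surfaces joined along $c$, so $(c',d)$ is generic.

Let $J<\Mod(W)$ be the subgroup generated by the mapping classes supported in $W_1$ or in $W_2$, together with the twists in bridges. We claim that $J=\Mod(W)$.

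Cap off $\partial W$ with discs $D_1$ and $D_2$, forming surfaces $\widehat W_i=W_i\cup D_i$ and a closed surface $\widehat W=\widehat W_1\cup\widehat W_2$ of genus $g-1\ge2$. The Lickorish generators of $\Mod(\widehat W)$ can be positioned so that their curves miss the discs and all but one miss $c'$. The remaining curve joins a handle of $W_1$ to a handle of $W_2$ and is a bridge. Thus $J$ maps onto $\Mod(\widehat W)$.

By the Birman exact sequence, the kernel of $\Mod(W)\to\Mod(\widehat W)$ is generated by the two boundary twists, which lie in $J$, and by the maps that push one of the discs around a loop in the complement of the other. By symmetry it is enough to consider the pushes of $D_1$ around a set of generators of $\pi_1(\widehat W\smallsetminus D_2)$. This group is generated by $\pi_1(\widehat W_1)$ and the standard loops $\beta_j$ around the handles of $W_2$. A push around a loop in $\widehat W_1$ is supported in $W_1$, so lies in $J$. Each $\beta_j$ is represented by a non-separating arc in $W_2$ with both ends on $c'$. Join its ends by a non-separating arc in $\widehat W_1$ that passes through the centre of $D_1$. The result is a simple based loop
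$$
\delta_j\in\pi_1(\widehat W_1)\,\beta_j\,\pi_1(\widehat W_1),
$$
which can replace $\beta_j$ as a generator. Up to a power of the boundary twist, the push around $\delta_j$ is $T_{d'}T_{d''}^{-1}$, where $d'$ and $d''$ are the copies of $\delta_j$ passing on either side of $D_1$. Both are bridges, so this push lies in $J$, and the claim is proved.

The image in $\G$ of each generator of $J$ lies in $H_{c'}$, so $S_c\subseteq H_{c'}$. By symmetry, $S_{c'}\subseteq H_c$. If $d$ is a bridge then $T_d\in S_c$, and hence $H_{c'}=\<S_{c'},T_d\>\subseteq H_c$. The reverse inclusion follows by symmetry.
\end{proof}

We need the following theorem of Putman \cite{Put}: for $g\ge3$, any two homologous non-separating curves are joined by a sequence of curves in the same homology class, in which consecutive curves are disjoint.

\begin{proposition}\label{p:comm}
For every non-separating curve $c$ we have $[\I,\I]\subseteq H_c$.
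\end{proposition}

\begin{proof}
Orient $c$, let $x$ be its homology class, and let $B<\G$ be the stabilizer of $x$. All curves in this proof represent $x$ and are oriented accordingly. By Lemma \ref{l:bp} and Putman's theorem, $H_{b(c)}=H_c$ for all $b\in B$. So $H_c$ is normal in $B$. Since $\I\subseteq B$, it suffices to prove that $B/H_c$ is cyclic.

Say that $a'$ is a \emph{successor} of $a$ if the two curves form a bounding pair and the subsurface that they bound on the left of $a$ has genus $1$. The classification of surfaces shows that $S_c$ acts transitively on the successors of $c$, and that there is an $f\in B$ such that $f(c)$ is a successor of $c$.

Given $b\in B$, use Putman's theorem to choose a sequence
$$
c=c_0,\ c_1,\ \dots,\ c_k=b(c)
$$
in which consecutive curves form bounding pairs. By cutting the subsurface between $c_i$ and $c_{i+1}$ on the left of $c_i$ into pieces of genus $1$, we may arrange that each curve is a successor of the previous one. If $c_i=b_i(c)$ with $b_i\in\<S_c,f\>$, then $b_i^{-1}(c_{i+1})$ is a successor of $c$, so $c_{i+1}=b_isf(c)$ for some $s\in S_c$. By induction $b(c)=b_k(c)$ for some $b_k\in\<S_c,f\>$, and then $b\in b_kS_c$. Thus $B=\<S_c,f\>$, and $B/H_c$ is generated by the image of $f$.
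\end{proof}

We close this section by choosing the pants decomposition in Theorem \ref{t:B}.

\begin{lemma}\label{l:pants}
There is a pants decomposition $P$ of $\Si$ such that for each $c\in P$ there is a curve $d_c$, disjoint from the other curves of $P$, with $(c,d_c)$ generic.
\end{lemma}

\begin{proof}
Take a cycle with $2g-2\ge 4$ vertices and join each vertex to the opposite one. This trivalent graph has no loops or double edges. It remains connected when the two ends of any edge are deleted: what is left of the cycle is either one path, or two paths that are joined by a diagonal. Let $P$ be a pants decomposition with this dual graph. For each $c\in P$, the two pairs of pants adjacent to $c$ form a four-holed sphere with connected complement. Let $d_c$ be a curve in this sphere that has geometric intersection number $2$ with $c$.
\end{proof}

\section{Relations among commuting twists and Theorem B}\label{s:B}

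\begin{proposition}\label{p:bg}
Let $\rho$ be a homomorphism from $\G$ to a group. If $\rho(T_c^2)$ commutes with $\rho(T_d)$ for some generic pair $(c,d)$, then $\rho$ has property {\rm(1)} of Theorem \ref{t:B}.
\end{proposition}

\begin{proof}
By transitivity the hypothesis holds for all generic pairs. Since $S_c$ centralizes $T_c$, it follows that $\rho(H_c)$ centralizes $\rho(T_c^2)$ for every non-separating curve $c$. Let $D\lhd\G$ be the subgroup generated by the squares of the non-separating twists. Proposition \ref{p:comm} shows that $\rho([\I,\I])$ centralizes $\rho(D)$.

Johnson \cite{John} proved that, for $g\ge3$, the group $\I$ is generated by finitely many elements $x_1,\dots,x_r$ of the form $T_aT_b^{-1}$ with $a,b$ a bounding pair. These elements lie in $D$, by a familiar argument. The curves $a$ and $b$ bound a regular neighbourhood of a chain $a_1,\dots,a_{2h+1}$ of non-separating curves, and the chain relation gives
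$$
T_aT_b^{-1}=(T_{a_1}\cdots T_{a_{2h+1}})^{2h+2}\,T_b^{-2}.
$$
The first factor is the image of a pure braid, so it is a product of conjugates of the $T_{a_i}^{\pm2}$.

Thus $\I\subseteq D$, and $\rho(\I)$ is nilpotent of class at most $2$. In such a group $[x,y]^m=[x^m,y]$, so every element of $\rho(\I)$ is the image of an element of the form
\begin{equation}\label{e:nil}
x_1^{m_1}\cdots x_r^{m_r}\prod_{i<j}\,[x_i^{m_{ij}},x_j].
\end{equation}
As $(T_aT_b^{-1})^m=T_a^mT_b^{-m}$, the elements \eqref{e:nil} all lie in one finite product of cyclic groups generated by non-separating twists.

It remains to deal with $\G/\I=\Sp(2g,\Z)$. By a theorem of Tavgen' \cite{Tav}, this group is a finite product of its elementary root subgroups. Fix a symplectic basis of $H_1(\Si;\Z)$, write $\omega$ for the intersection form, and write $t_u$ for the transvection $w\mapsto w+\omega(w,u)u$. A long root subgroup is generated by $t_u$, with $u$ a basis vector. A short root subgroup is generated by
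$$
t_{u+v}\,t_u^{-1}t_v^{-1}\colon\ w\mapsto w+\omega(w,u)v+\omega(w,v)u,
$$
where $u,v$ are distinct basis vectors with $\omega(u,v)=0$. The three factors commute, and each is the image of a non-separating twist or its inverse. So $\Sp(2g,\Z)$ is also a finite product of cyclic groups generated by images of non-separating twists. Combining the two products proves the proposition.
\end{proof}

For Theorem \ref{t:A} we need a version of Theorem \ref{t:B} that applies to closures. Let $P$ and the curves $d_c$ be as in Lemma \ref{l:pants}. Given a homomorphism $\rho$ from $\G$ to a Hausdorff topological group, and $c\in P$, define
$$
K_c=\overline{\<\rho(T_c)\>},\qquad
Z_c=\{k\in K_c\mid k\text{ commutes with }\rho(T_{d_c})\}.
$$
The groups $K_c$ are abelian and commute with one another; let $A$ be the group that they generate. Each $Z_c$ is closed. Since $\G$ is transitive on generic pairs, the quotients $K_c/Z_c$ are all isomorphic to one topological group $Q$, which has a dense cyclic subgroup.

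\begin{proposition}\label{p:indep}
The natural map $\prod_{c\in P}K_c\to\prod_{c\in P}K_c/Z_c$ factors through a surjection $A\to Q^{3g-3}$, which is continuous if the $K_c$ are compact. If $Q$ has at most two elements, then $\rho$ has property {\rm(1)} of Theorem \ref{t:B}.
\end{proposition}

\begin{proof}
Suppose that $\prod_{c\in P}k_c=1$, with $k_c\in K_c$, and fix $c$. If $c'\in P$ is different from $c$ then it is disjoint from $d_c$, so $\rho(T_{d_c})$ centralizes $K_{c'}$. Hence $\rho(T_{d_c})$ commutes with $k_c=\prod_{c'\neq c}k_{c'}^{-1}$; that is, $k_c\in Z_c$. This gives the factorization. If the $K_c$ are compact then multiplication $\prod K_c\to A$ is a quotient map, so the induced map is continuous.

If $|Q|\le2$ then $\rho(T_c^2)\in Z_c$, and Proposition \ref{p:bg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Give the target of $\rho$ the discrete topology, so that $Q$ is cyclic. If $|Q|\le2$ then (1) holds. Otherwise $Q$ maps onto $\Z/n$ for some $n\ge3$, and (2) holds.
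\end{proof}

\section{Smith theory and Theorem C}\label{s:smith}

Let $p$ be a prime. We call a space a \emph{$p$-acyclic $d$-manifold} if it is a locally connected $d$-dimensional homology manifold over $\Z/p$ with the mod $p$ homology of a point. A contractible $d$-manifold without boundary is a $p$-acyclic $d$-manifold for every $p$. We use three classical facts about such a space $X$. They are collected, with references, in \cite[Section 4]{BV}.

\begin{enumerate}
\item[(S1)] If $a$ is a homeomorphism of $X$ of order $p$, then $\Fix(a)$ is a $p$-acyclic manifold of dimension at most $d-1$, and at most $d-2$ if $p$ is odd. In particular it is non-empty.
\item[(S2)] If $p=2$ and $\Fix(a)$ has dimension $d-1$, then $X\smallsetminus\Fix(a)$ has exactly two components, and $a$ interchanges them.
\item[(S3)] (Borel's formula.) If $E\cong(\Z/p)^2$ acts on $X$, then
$$
d-\dim\Fix(E)=\sum_{C}\bigl(\dim\Fix(C)-\dim\Fix(E)\bigr),
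$$
where $C$ runs over the subgroups of $E$ of order $p$.
\end{enumerate}

For odd primes the next lemma is due to Smith. We adapt the proof given in \cite{BV} so that it also covers $\Z/4$.

\begin{lemma}\label{l:smith}
Let $q=p$ if $p$ is odd, and $q=4$ if $p=2$. If $V\cong(\Z/q)^r$ acts faithfully on a $p$-acyclic $d$-manifold $X$, then $d\ge2r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Among the elements of $V$ of order $p$, choose $a$ so that $F=\Fix(a)$ is maximal under inclusion. Write $V=\<\tilde a\>\times V'$, where $\tilde a^{\,q/p}=a$ and $V'\cong(\Z/q)^{r-1}$. The set $F$ is $V$-invariant.

We have $\dim F\le d-2$. For odd $p$ this is (S1). If $p=2$ and $\dim F=d-1$, then $\tilde a$ permutes the two components of $X\smallsetminus F$, so $a=\tilde a^2$ preserves each of them, contrary to (S2).

If $V'$ did not act faithfully on $F$, some $b\in V'$ of order $p$ would fix $F$ pointwise. By maximality, every non-trivial element of $\<a,b\>\cong(\Z/p)^2$ would then have fixed set exactly $F$, and (S3) would give $\dim F=d$. So $V'$ acts faithfully on $F$, and by induction $d-2\ge\dim F\ge2(r-1)$.
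\end{proof}

In the next statement $A$ is the group defined before Proposition \ref{p:indep}, and finite groups count as compact Lie groups.

\begin{proposition}\label{p:main}
Let $\Lambda$ be a Hausdorff topological group acting faithfully by homeomorphisms on a contractible manifold without boundary, of dimension less than $6g-6$, and let $\rho\colon\G\to\Lambda$ be a homomorphism. If $A$ is a compact Lie group, then $\rho$ has property {\rm(1)} of Theorem \ref{t:B}.
\end{proposition}

\begin{proof}
By Proposition \ref{p:indep} it is enough to show that $|Q|\le2$. Suppose not. The groups $K_c$ are closed in $A$, so $Q$ is a compact abelian Lie group. Either it is finite cyclic of order at least $3$, or it contains a circle. In both cases it contains $\Z/q$, where $q$ is $4$ or an odd prime.

Let $A'$ be the preimage of $(\Z/q)^{3g-3}$ under the continuous surjection $A\to Q^{3g-3}$. It is a compact abelian Lie group, hence the product of a torus and a finite abelian group $A''$. The torus has trivial image, so $A''$ maps onto $(\Z/q)^{3g-3}$. A finite abelian group contains a copy of each of its quotients. Thus $(\Z/q)^{3g-3}$ acts faithfully on the manifold, which contradicts Lemma \ref{l:smith}.
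\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
An action on a sphere $S^{d-1}$ extends radially to $\R^d$ with the same kernel, and an action on a manifold with boundary restricts to the interior with the same kernel. So we may assume that $\G$ acts on a contractible manifold without boundary, of dimension less than $6g-6$. Let $\Lambda$ be its homeomorphism group, with the discrete topology. Non-separating twists are conjugate, so they all act with finite order, and $A$ is finite. By Proposition \ref{p:main}, the image of $\G$ is a finite product of finite sets.
\end{proof}

\section{Compact groups of isometries and Theorem A}\label{s:A}

Let $X$ be a CAT$(0)$ manifold of dimension $d$. It is contractible, proper and geodesically complete \cite[II.1.5, I.3.7, II.5.12]{BH}. We give $\Isom(X)$ the compact-open topology, in which point stabilizers are compact. For Riemannian $X$ the following lemma is part of the Myers--Steenrod theorem. The argument in general is that of Repov\v s and \v S\v cepin \cite{RS}.

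\begin{lemma}\label{l:lie}
Every compact subgroup of $\Isom(X)$ is a Lie group.
\end{lemma}

\begin{proof}
By the standard reduction of the Hilbert--Smith problem (see \cite{RS}), a compact group that acts faithfully on a connected manifold and is not a Lie group contains a copy $Z$ of the $p$-adic integers, for some $p$. Yang \cite{Yang} proved that the orbit space $X/Z$ then has integral homological dimension $d+2$, so its covering dimension is at least $d+2$.

On the other hand, Lytchak and Nagano \cite{LN} proved that Hausdorff dimension and covering dimension agree for locally compact, geodesically complete CAT$(0)$ spaces. So $X$ has Hausdorff dimension $d$. The distance between orbits is a metric on $X/Z$ for which $X\to X/Z$ is $1$-Lipschitz. Hence $X/Z$ has Hausdorff dimension, and therefore covering dimension, at most $d$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
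Let $\rho\colon\G\to\Isom(X)$ be a semisimple action, with $d<6g-6$. Since $g\ge3$, every Dehn twist is elliptic \cite[Theorem B]{B1}. So each $K_c$ is compact, and so is their product $A$. By Lemma \ref{l:lie}, $A$ is a Lie group. Proposition \ref{p:main} now provides non-separating curves $e_1,\dots,e_N$ with
\begin{equation}\label{e:prod}
\rho(\G)=\<\rho(T_{e_1})\>\cdots\<\rho(T_{e_N})\>.
\end{equation}
Fix $x\in X$. Each cyclic factor has a fixed point, so there is an $R$ such that every element of every factor moves $x$ a distance at most $R$. By the triangle inequality, every element of $\rho(\G)$ moves $x$ a distance at most $NR$. A group of isometries of a complete CAT$(0)$ space with a bounded orbit has a fixed point \cite[II.2.8]{BH}, so $\G$ fixes a point of $X$.

It follows that the closure of $\rho(\G)$ is compact. By Lemma \ref{l:lie} it is a Lie group, and we may regard it as a group of unitary matrices. The centralizer of $T_{e_i}$ in $\G$ preserves each eigenspace of $\rho(T_{e_i})$, and it has finite abelianization \cite[Section 2]{B1}. Taking determinants on the eigenspaces, we see that the eigenvalues of $\rho(T_{e_i})$ are roots of unity. Being unitary, $\rho(T_{e_i})$ therefore has finite order. By \eqref{e:prod}, $\rho(\G)$ is finite.
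\end{proof}

\section{A four-dimensional action of $\Mod(\Si_2)$}\label{s:two}

Bridson posed his question for all $g\ge2$. In genus $2$, where Teichm\"uller space has dimension $6$, a smaller example is an immediate consequence of a construction of Jones.

\begin{proposition}
The group $\Mod(\Si_2)$ acts by semisimple isometries, without a global fixed point, on a complete {\rm CAT}$(0)$ space of dimension $4$.
\end{proposition}

\begin{proof}
Jones \cite[Section 10]{Jones} constructed a representation
$$
\Mod(\Si_2)\to{\rm GL}(5,\Z[t,t^{-1}])
$$
in which a non-separating twist has eigenvalues $-t^{-2}$ and $t^3$. This gives an action on the Bruhat--Tits building of ${\rm PGL}_5$ over $\Q((t))$. The building is a complete CAT$(0)$ simplicial complex of dimension $4$ with finitely many isometry types of cells, so the action is semisimple \cite{B0}. The eigenvalues of an element that fixes a point of the building all have the same $t$-adic valuation. Hence the twist fixes no point.
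\end{proof}

\end{document}
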